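\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Alp}{\mathcal{A}(\Xb)}
\newcommand{\Alpr}{\mathcal{A}_{\$}(\Xb)}
\newcommand{\KP}{\mathcal{K}(\Xb,\Pc)}
\newcommand{\eps}{\varepsilon}
\newcommand{\opsp}{\sigma_{\mathrm{op}}}
\newcommand{\spe}{\operatorname{sp}_{\eps}}
\newcommand{\speess}{\operatorname{sp}_{\eps,\mathrm{ess}}}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Essential norms of band-dominated operators\\ by averaging}
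\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit operators of a band-dominated operator $A$ describe its matrix far
from the origin. Hagger, Lindner and Seidel proved that, if $A$ is rich, one of
them has the largest norm and this norm is the $\Pc$-essential norm of $A$.
We give a short elementary proof for all spaces $l^p(\Zb^N,X)$ with
$p\in\{0\}\cup[1,\infty]$ and a Banach space $X$. For $1\le p<\infty$ we bound
$\|Ax\|^p$ by a weighted mean of local norms of $A$. The weights are the same at
every scale, so a single averaging step yields a limit operator of maximal norm.
This replaces the recursive construction in the original proof. The formulas for
essential resolvent norms and pseudospectra follow.

\medskip\noindent
\textbf{AMS subject classification:} 47A30; 47A53, 47A10, 47B36, 46E40.

\medskip\noindent
\textbf{Keywords:} Essential norm; Limit operator; Band-dominated operator;
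Pseudospectra.
\end{abstract}

\section{Introduction}
We begin with an informal description of the theorem and of the argument. The
notation is fixed in Section~\ref{sec:defs}.
\medskip

Let $A$ be a rich band-dominated operator on $\Xb=l^p(\Zb^N,X)$. Its behaviour at
infinity is recorded in two ways: by the coset $A+\KP$ modulo the $\Pc$-compact
operators, and by the set $\opsp(A)$ of its limit operators $A_h$, which are the
limits of translates of $A$ along sequences $h$ going to infinity. The main
theorem of Hagger, Lindner and Seidel \cite[Theorem 3.2]{HLS} compares their
sizes:
\begin{equation}\label{eq:intro}
\|A+\KP\|=\max_{A_h\in\opsp(A)}\|A_h\|.
\end{equation}
Applied to the inverse coset of $A-\lambda I$, it identifies the essential
pseudospectrum of $A$ with the union of the pseudospectra of the $A_h$.

The delicate point in \eqref{eq:intro} is the existence of the maximum. A limit
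operator only sees what happens at bounded distance from the points $h_n$. One
therefore needs centres $h_n$ around which $A$ has nearly full norm at many scales
\emph{simultaneously}. The proof in \cite{HLS} has four stages. It localizes the
operator norm by commutator estimates, transfers the localization uniformly to all
limit operators, and deduces \eqref{eq:intro} with a supremum. It then takes a
maximizing sequence of limit operators, re-centres each of them recursively
through a decreasing list of scales, and uses the compactness of $\opsp(A)$ to
take a second limit.

The proof below has two steps. Let $1\le p<\infty$; the sup-norm case is settled
by looking at single rows of $A$. Write $P_{r,k}$ for the cut-off to the cube of
radius $r$ around $k$.
\begin{enumerate}
\item[(i)] Counting lattice points in cubes shows that, for all unit vectors $x$,
\[
\|Ax\|^p\ \le\ \sum_{k\in\Zb^N}\|AP_{r,k}\|^p\,\|x_k\|^p+\eps_r,
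\qquad\text{where }\eps_r\to0\text{ as }r\to\infty.
\]
\item[(ii)] The weights $\|x_k\|^p$ have sum $1$ and do not depend on $r$. So we
can add up these inequalities over many radii and pick one site $k$ that does at
least as well as the mean. Such sites are the centres $h_n$.
\end{enumerate}
This gives the equality and the maximum together. It involves no commutators, no
recursion, no localization of limit operators and no compactness of $\opsp(A)$.
The proof of \eqref{eq:intro} uses only the definitions.

\subparagraph{Previous work}
The general theory is presented in \cite{RRS,CWL,Seidel}. When $\Xb$ is a Hilbert
space, \eqref{eq:intro} can be derived from the Fredholm criterion by
$C^*$-algebra arguments; see \cite[Theorem 2.2.7]{RRS}, \cite{HLS} and, for
groupoids, \cite{Exel}. The recursion in \cite{HLS} is due to Lindner and Seidel
\cite{LS}, who devised it for lower norms. The methods of \cite{LS,HLS} have since
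been adapted to metric spaces \cite{SW,HS} and to Bergman and Fock spaces
\cite{Hagger,FH}. We know of no earlier proof of \eqref{eq:intro} for general $p$
that avoids the recursion.

Step (i) has clear ancestors. Summation over all translates of a window comes from
Chandler-Wilde, Chonchaiya and Lindner \cite{CCL}. It is used in \cite{LS,HLS,CLS}
to find one good window of a given size. Treating the mass of a vector as a
measure is also the basis of operator norm localization in \cite{CTWY}. An
inequality of the same shape as (i), with the local quantity kept under the
integral, was proved by Agmon \cite[Chapter 2]{Agmon} for the quadratic forms of
elliptic operators. Our contribution is to put norm localization into this form
and to observe that (ii) then replaces the recursion.

\subparagraph{Summary of contents}
Section~\ref{sec:defs} collects the definitions. Section~\ref{sec:norm} contains
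the complete proof of \eqref{eq:intro}. In Section~\ref{sec:ps} we combine it
with known Fredholm theory to obtain resolvent norms and pseudospectra.
Section~\ref{sec:lower} is a supplement: it shows that averaging also gives the
result of \cite{LS} that is quoted for this application.

\section{Definitions and known results}\label{sec:defs}

\subparagraph{Spaces and projections}
Fix $N\in\Nb$, a complex Banach space $X\ne\{0\}$ and $p\in\{0\}\cup[1,\infty]$,
and let $\Xb=l^p(\Zb^N,X)$. For $p=0$ this means the null sequences with the
supremum norm. Let $|k|$ be the maximum norm of $k\in\Zb^N$. For integers $r\ge0$
let $C_r:=\{k\in\Zb^N:|k|\le r\}$, a cube with $c_r:=(2r+1)^N$ points, and let
$P_{r,k}$ be multiplication by the characteristic function of $k+C_r$. We put
$P_r:=P_{r,0}$, $Q_r:=I-P_r$ and $\Pc:=(P_r)$. The shifts $(V_kx)_i:=x_{i-k}$ are
invertible isometries, and $P_{r,k}=V_kP_rV_{-k}$.

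A bounded operator $K$ is {\sl $\Pc$-compact} if $\|KQ_m\|+\|Q_mK\|\to0$ as
$m\to\infty$. These operators form a norm-closed subspace $\KP$. The
{\sl $\Pc$-essential norm} of $A$ is
\[
\|A+\KP\|:=\inf\{\|A+K\|:K\in\KP\}.
\]

\subparagraph{Band and band-dominated operators}
A {\sl band operator} of width at most $w$ is a sum
$B=\sum_{|\alpha|\le w}b_\alpha V_\alpha$, where each $b_\alpha$ acts as
multiplication by a bounded sequence of operators on $X$. For such $B$,
\begin{equation}\label{eq:band}
P_{s,i}B=P_{s,i}BP_{s+w,i}\qquad\text{and}\qquad BP_{s,i}=P_{s+w,i}BP_{s,i}
\end{equation}
for all $s\ge0$ and $i\in\Zb^N$. Norm limits of band operators are called
{\sl band-dominated}. They form a Banach algebra $\Alp$ in which $\KP$ is an ideal.

\subparagraph{Limit operators}
Let $A\in\Alp$ and let $h=(h_n)\subset\Zb^N$ satisfy $|h_n|\to\infty$. A bounded
operator $A_h$ is the {\sl limit operator} of $A$ along $h$ if, for every $r$,
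\[
\|(V_{-h_n}AV_{h_n}-A_h)P_r\|+\|P_r(V_{-h_n}AV_{h_n}-A_h)\|\to0
\qquad(n\to\infty).
\]
Since the shifts are isometries, this implies
\begin{equation}\label{eq:lim}
\|A_hP_r\|=\lim_{n\to\infty}\|AP_{r,h_n}\|\qquad\text{and}\qquad
\|P_rA_h\|=\lim_{n\to\infty}\|P_{r,h_n}A\|.
\end{equation}
We write $\opsp(A)$ for the set of all limit operators of $A$. The operator $A$ is
{\sl rich} if each sequence $h$ with $|h_n|\to\infty$ has a subsequence $g$ for
which $A_g$ exists. The rich operators in $\Alp$ form the set $\Alpr$.

\subparagraph{Fredholm theory}
An operator $A\in\Alp$ is {\sl $\Pc$-Fredholm} if its coset is invertible in
$\Alp/\KP$. The following known facts are needed in Section~\ref{sec:ps} only.

\begin{thm}\label{thm:known}
Let $A\in\Alpr$.
\begin{enumerate}
\item[a)] {\rm(\cite[Theorem 16, Corollary 17]{Seidel})} If $A$ is $\Pc$-Fredholm
and $B\in\Alp$ represents the inverse coset, then $B$ is rich, all limit operators
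of $A$ are invertible, and $\opsp(B)=\{A_h^{-1}:A_h\in\opsp(A)\}$.
\item[b)] {\rm(\cite[Theorem 6.28]{CWL})} If all $A_h\in\opsp(A)$ are invertible
and $\sup\|A_h^{-1}\|<\infty$, then $A$ is $\Pc$-Fredholm.
\item[c)] {\rm(\cite[Theorem 6.28]{CWL} for $p\in\{0,1,\infty\}$, \cite{LS} for
all $p$)} If all $A_h\in\opsp(A)$ are invertible, then $\sup\|A_h^{-1}\|<\infty$.
\end{enumerate}
\end{thm}

\section{The \texorpdfstring{$\Pc$}{P}-essential norm}\label{sec:norm}
We first record two standard consequences of the definition of $\KP$.

\begin{lem}\label{lem:easy}
Let $A\in\Alp$ and $M:=\|A+\KP\|$. Then, for all $m,r\ge0$,
\begin{enumerate}
\item[a)] $\|AQ_m\|\ge M$ and $\|Q_mA\|\ge M$;
\item[b)] $\limsup_{|k|\to\infty}\|AP_{r,k}\|\le M$ and
$\limsup_{|k|\to\infty}\|P_{r,k}A\|\le M$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The operators $AP_m$ and $P_mA$ are $\Pc$-compact, by \eqref{eq:band} and
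approximation.

b) For $K\in\KP$ and $|k|>m+r$ we have $P_{r,k}=Q_mP_{r,k}$, so that
$\|AP_{r,k}\|\le\|A+K\|+\|KQ_m\|$. Let $m\to\infty$ and take the infimum over $K$.
The second estimate is symmetric.
\end{proof}

Here is the main result.

\begin{thm}[{\cite[Theorem 3.2]{HLS}}]\label{thm:main}
For every $A\in\Alpr$,
\[
\|A+\KP\|=\max_{A_h\in\opsp(A)}\|A_h\|.
\]
\end{thm}

Its proof rests on the following inequality.

\begin{prop}\label{prop:mean}
Let $1\le p<\infty$, $A\in\Alp$ and $\eps>0$. Then, for all sufficiently large $r$,
\begin{equation}\label{eq:mean}
\|Ax\|^p\ \le\ \sum_{k\in\Zb^N}\|AP_{r,k}\|^p\,\|x_k\|^p+\eps
\qquad\text{for all $x\in\Xb$ with $\|x\|=1$.}
\end{equation}
\end{prop}

\begin{proof}
The sum increases with $r$, so it suffices to find one such $r$. Replacing $A$ by
$B$ changes each of the numbers $\|Ax\|$ and $\|AP_{r,k}\|$ by at most $\|A-B\|$.
Since $\sum_k\|x_k\|^p=1$, both sides of \eqref{eq:mean} are therefore
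norm-continuous in $A$, uniformly in $r$ and $x$. So we may assume that $A$ is a
band operator, of width at most $w$.

Let $s\in\Nb$ and $t:=s+w$. If $k\in i+C_t$, then $i+C_t\subset k+C_{2t}$ and hence
$\|AP_{t,i}\|\le\|AP_{2t,k}\|$. With \eqref{eq:band} we get, for every $i\in\Zb^N$,
\[
\|P_{s,i}Ax\|^p\ \le\ \|AP_{t,i}\|^p\,\|P_{t,i}x\|^p
\ \le\ \sum_{k\in i+C_t}\|AP_{2t,k}\|^p\,\|x_k\|^p .
\]
Sum over $i$. Every site is counted $c_s$ times on the left and $c_t$ times on the
right, so
\[
\|Ax\|^p\ \le\ \frac{c_t}{c_s}\sum_{k\in\Zb^N}\|AP_{2t,k}\|^p\,\|x_k\|^p .
\]
The last sum is at most $\|A\|^p$, and $c_t/c_s\to1$ as $s\to\infty$. Thus
\eqref{eq:mean} holds with $r=2t$ for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M:=\|A+\KP\|$. By \eqref{eq:lim} and Lemma~\ref{lem:easy}\,b), every limit
operator satisfies $\|A_h\|=\sup_r\|P_rA_h\|\le M$. We have to find one of norm at
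least $M$.

\smallskip
\textit{Case $p\in\{0,\infty\}$.} Here
$\sup_{|k|>n}\|P_{0,k}A\|=\|Q_nA\|\ge M$. Choose $h_n$ with $|h_n|>n$ and
$\|P_{0,h_n}A\|\ge M-1/n$. By richness, $A_g$ exists for a subsequence $g$ of $h$,
and \eqref{eq:lim} gives $\|A_g\|\ge\|P_0A_g\|\ge M$.

\smallskip
\textit{Case $1\le p<\infty$.} Choose $r_1<r_2<\dots$ such that \eqref{eq:mean}
holds with $r=r_j$ and $\eps=2^{-j}$. Fix $n\in\Nb$ and define
\[
d_j(k):=M^p+\tfrac1n-\|AP_{r_j,k}\|^p,\qquad j=1,\dots,n.
\]
By Lemma~\ref{lem:easy}\,b) there is an $m\ge n$ such that
\begin{equation}\label{eq:mono}
d_1(k)\ge d_2(k)\ge\dots\ge d_n(k)\ge0\qquad\text{whenever }|k|>m.
\end{equation}
By Lemma~\ref{lem:easy}\,a) there is a unit vector $x\in\im Q_m$ with
$\|Ax\|^p\ge M^p-\frac1n$. For this $x$, inequality \eqref{eq:mean} gives
$\sum_kd_j(k)\|x_k\|^p\le\frac2n+2^{-j}$. Adding over $j=1,\dots,n$, we obtain
\[
\sum_{|k|>m}\big(d_1(k)+\dots+d_n(k)\big)\,\|x_k\|^p\ <\ 3 .
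\]
The weights $\|x_k\|^p$ have sum $1$, so some site $h_n$ with $|h_n|>m\ge n$
satisfies $d_1(h_n)+\dots+d_n(h_n)<3$. By \eqref{eq:mono} this forces
$j\,d_j(h_n)<3$, and therefore
\begin{equation}\label{eq:centre}
\|AP_{r_j,h_n}\|^p\ \ge\ M^p-\frac3j\qquad\text{for all }j\le n.
\end{equation}
By richness, $A_g$ exists for a subsequence $g$ of $h=(h_n)$. From \eqref{eq:lim}
and \eqref{eq:centre},
\[
\|A_g\|^p\ \ge\ \|A_gP_{r_j}\|^p\ \ge\ M^p-\frac3j\qquad\text{for every }j\in\Nb.
\]
Hence $\|A_g\|\ge M$.
\end{proof}

\begin{rem}
Richness enters only in the passage from $h$ to $g$, so the centres in
\eqref{eq:centre} exist for every $A\in\Alp$. The theorem itself can fail if
either richness or band-dominance is dropped; see \cite[Remark 3.6]{HLS}.
\end{rem}

\section{The \texorpdfstring{$\Pc$}{P}-essential pseudospectrum}\label{sec:ps}
The applications now follow as in \cite[Corollary 3.7, Theorem 4.3]{HLS}. We use
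the convention $\|b^{-1}\|:=\infty$ for a non-invertible operator or coset $b$.

\begin{defn}
For $\eps>0$, a bounded operator $T$ on $\Xb$ and $A\in\Alp$, let
\begin{align*}
\spe(T)&:=\{\lambda\in\Cb:\|(T-\lambda I)^{-1}\|>1/\eps\},\\
\speess(A)&:=\{\lambda\in\Cb:\|(A-\lambda I+\KP)^{-1}\|>1/\eps\}.
\end{align*}
\end{defn}

\begin{cor}\label{cor:ps}
Let $A\in\Alpr$, $\lambda\in\Cb$ and $\eps>0$. Then
\[
\|(A-\lambda I+\KP)^{-1}\|=\max_{A_h\in\opsp(A)}\|(A_h-\lambda I)^{-1}\|
\quad\text{and}\quad
\speess(A)=\bigcup_{A_h\in\opsp(A)}\spe(A_h).
\]
\end{cor}

\begin{proof}
The second identity follows from the first. Since $A-\lambda I$ is rich and has
the limit operators $A_h-\lambda I$, we may take $\lambda=0$. If $A$ is
$\Pc$-Fredholm, apply Theorem~\ref{thm:main} to the operator $B$ from
Theorem~\ref{thm:known}\,a). Otherwise some $A_h$ is not invertible, by parts b)
and c) of that theorem, and both sides are infinite.
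\end{proof}

\section{The lower norm}\label{sec:lower}
For $1<p<\infty$, Theorem~\ref{thm:known}\,c) was proved in \cite{LS} by the
recursion described in the introduction. We reprove it by averaging, so that
Corollary~\ref{cor:ps} does not depend on that recursion either. Put
\[
\nu(T):=\inf_{\|z\|=1}\|Tz\|,\qquad
\nu_{r,k}(T):=\inf\{\|Tz\|:z\in\im P_{r,k},\ \|z\|=1\}.
\]
Then $\nu_{r,k}(T)$ is non-increasing in $r$, and
$|\nu_{r,k}(S)-\nu_{r,k}(T)|\le\|(S-T)P_{r,k}\|$. For invertible $T$ we have
$\nu(T)=\|T^{-1}\|^{-1}$, so it suffices to prove the following.

\begin{prop}[\cite{LS}]
Let $1\le p<\infty$ and $A\in\Alpr$. If $\inf\{\nu(A_h):A_h\in\opsp(A)\}=0$, then
$\nu(A_g)=0$ for some $A_g\in\opsp(A)$.
\end{prop}

\begin{proof}
The counterpart of \eqref{eq:mean} says that, given $\eps>0$, all large $r$ satisfy
\begin{equation}\label{eq:meanlow}
\sum_{k\in\Zb^N}\nu_{r,k}(A)^p\,\|x_k\|^p\ \le\ \|Ax\|^p+\eps
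\qquad\text{for all $x\in\Xb$ with $\|x\|=1$.}
\end{equation}
As before, it is enough to check this for a band operator $A$ of width at most $w$
and one $r$. Let $s\ge w$ and $t:=s+w$. Splitting $AP_{t,i}x$ into its parts inside
and outside $i+C_s$ and using \eqref{eq:band}, we find
\[
\sum_{k\in i+C_t}\nu_{2t,k}(A)^p\|x_k\|^p\le\|AP_{t,i}x\|^p
\le\|P_{s,i}Ax\|^p+\|A\|^p\,\|(P_{t,i}-P_{s-w,i})x\|^p .
\]
Summing over $i$ and dividing by $c_t$ gives \eqref{eq:meanlow} with $r=2t$ and the
error $\|A\|^p(1-c_{s-w}/c_{t})$, which tends to $0$ as $s\to\infty$.

Now let $A$ be as in the statement, and choose $r_1<r_2<\dots$ such that
\eqref{eq:meanlow} holds with $r=r_j$ and $\eps=2^{-j}$. Fix $n$. By assumption,
$\|A_hy\|^p<1/n$ for some limit operator $A_h$ and some finitely supported unit
vector $y$. For large $l$, the vector $x:=V_{h_l}y$ lies in $\im Q_n$ and has
$\|Ax\|^p<1/n$. Adding \eqref{eq:meanlow} over $j\le n$, we find a site $k_n$ with
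$|k_n|>n$ and $\sum_{j\le n}\nu_{r_j,k_n}(A)^p<2$. By monotonicity,
$\nu_{r_j,k_n}(A)^p<2/j$ for $j\le n$. If $A_g$ is a limit operator along a
subsequence of $(k_n)$, then $\nu(A_g)^p\le\nu_{r_j,0}(A_g)^p\le2/j$ for every $j$.
\end{proof}

\end{document}
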